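\documentclass[a4paper]{amsart}
\usepackage{amssymb,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{mtheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}

\title[Fractional mean curvature flow of H\"older sets]{Short time existence for the fractional mean curvature flow: the optimal H\"older exponent of the initial set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the fractional mean curvature flow of order $s$ has a unique smooth solution for a short time whenever the initial set is bounded and its boundary is locally a $C^{0,\beta}$-graph with $\beta>1/(2+s)$. The exponent is optimal, and the borderline value is admissible only in the plane. For Lipschitz initial sets we also obtain scale invariant curvature estimates and a smooth solution of the volume preserving flow.
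\end{abstract}

\maketitle

\section{Introduction}

We ask how rough a bounded set $E_0\subset\R^{n+1}$, $n\ge1$, can be if its evolution by fractional mean curvature is to be smooth for small positive times. The law of motion is
\beq\label{flow}
V_t=-H^s_{E_t}\qquad\text{on }\pa E_t,
\eeq
where $V_t$ is the outer normal velocity, $s\in(0,1)$ and
\[
H^s_E(x)=\mathrm{p.v.}\int_{\R^{n+1}}\frac{\one_{E^c}(y)-\one_E(y)}{|y-x|^{n+1+s}}\,dy .
\]
We also consider the volume preserving flow
\beq\label{flowvol}
V_t=-(H^s_{E_t}-\bar H^s_{E_t})\qquad\text{on }\pa E_t,
\eeq
where $\bar H^s_{E_t}$ is the average of $H^s_{E_t}$ over $\pa E_t$. Both are gradient flows of the fractional perimeter of \cite{CRS}. Viscosity solutions of \eqref{flow} exist for all times \cite{Imb,CMP}, but they may form singularities \cite{CSV}.

Julin and La Manna \cite{JL} proved short time existence of classical solutions of both flows for sets which are $C^{1,1}$, or $C^{1+s+\alpha}$-close to such a set. Weaker assumptions have since been treated for entire graphs. Attiogbe--Fall--Weth \cite{AFW} allow gradients in $C^\gamma$ with $\gamma>s$, and Matioc--Walker \cite{MW} allow periodic data in any little H\"older space $h^{1+\gamma}$. Chen--Hu--Nguyen \cite{CHN} allow Lipschitz data which are close to their mollifications in the Lipschitz seminorm. For general Lipschitz graphs Cesaroni--Novaga \cite{CN} obtain $C^{1+\alpha}$-regularity, and smoothness if the initial fractional curvature is bounded or the graph is a cone. Cameron \cite{Cam} shows that a set at finite distance from a Lipschitz subgraph becomes such a subgraph after a waiting time. For the classical mean curvature flow, Ecker and Huisken \cite{EH} proved short time existence from Lipschitz hypersurfaces. The fractional version of this result is posed as an open problem in \cite[Section 6.2]{Dip}; see also the introduction of \cite{JL2}.

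We solve this problem for bounded sets and determine how far below Lipschitz regularity one can go. A \emph{$C^{0,\beta}$-set} is an open set which, near each boundary point and after a rotation, is the subgraph of a $C^{0,\beta}$-function. A \emph{classical solution} is a family $(E_t)_{t\in(0,T]}$ of smooth bounded open sets which move by a smooth isotopy and satisfy the equation. It \emph{starts from} $E_0$ if every neighbourhood of $\pa E_0$ contains $E_t\triangle E_0$ for all small $t$.

\begin{mtheorem}
Let $s\in(0,1)$ and $\beta\in(0,1]$.
\begin{itemize}
\item[(i)] Assume that $\beta>\frac1{2+s}$, or that $n=1$ and $\beta=\frac1{2+s}$. For every bounded $C^{0,\beta}$-set $E_0$ there is $T>0$ such that \eqref{flow} has a classical solution $(E_t)_{t\in(0,T]}$ starting from $E_0$. Every classical solution starting from $E_0$ agrees with it on their common time interval.
\item[(ii)] For every other $\beta$ there is a bounded $C^{0,\beta}$-set from which no classical solution of \eqref{flow} starts, on any time interval.
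\item[(iii)] If $E_0$ is a bounded Lipschitz set, then also \eqref{flowvol} has a classical solution starting from $E_0$. For small $t$ the second fundamental forms $A$ of this solution, and of the one in {\rm(i)}, satisfy
\beq\label{rates}
|\nabla^kA|\le C_k\,t^{-\frac{k+1}{1+s}},\qquad k=0,1,2,\dots
\eeq
\end{itemize}
\end{mtheorem}

No smallness of the H\"older or Lipschitz constant is required. The solution in (i) is the common limit of smooth flows starting strictly inside and strictly outside $E_0$. It therefore agrees with every weak solution which obeys the comparison principle with smooth flows, a consistency statement left open in \cite{JL}. For \eqref{flowvol} we do not prove uniqueness, and we make no claim below Lipschitz regularity.

The exponent has a simple heuristic explanation. In time $t$ the flow acts at the scale $\ell=t^{1/(1+s)}$. At this scale a $C^{0,\beta}$-graph is inclined to the vertical by an angle of order at least $\ell^{1/\beta-1}$. Meanwhile distant parts of the set turn the normal by an angle of order $t=\ell^{1+s}$. The two effects balance when $\beta=1/(2+s)$.

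The proof of (i) is based on the maximum principle for the components of the normal, whose evolution equation is due to S\'aez--Valdinoci \cite{SV}. As in \cite{EH}, the zero order term of the Jacobi operator is the good term. Lemma \ref{pointwise} shows that it controls the nonlocal drift on an arbitrary smooth set, and this allows us to localize. We also use that the mass of a nonnegative Jacobi field raises its minimum, a nonlocal effect exploited by Cabr\'e--Cozzi \cite{CC} and, in another form, in \cite{Cam}. For (ii) we let a distant ball produce neckpinches in a thin spike at arbitrarily small times.

Section 2 contains preliminary material. In Section 3 we prove transversality and stability estimates, and in Section 4 we show that transversal flows are regular. Parts (i) and (iii) are proved in Section 5 and part (ii) in Section 6. The Appendix contains the proof of a linear Schauder estimate.

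\section{Preliminaries}

We write $\sigma=1+s$ and $K(y)=|y|^{-n-\sigma}$. Integrals over $\pa E$ are taken with respect to $\Ha^n$, as principal values when needed. Kernels written without an argument are evaluated at $y-x$. We set $\lambda(t)=0$ for \eqref{flow} and $\lambda(t)=\bar H^s_{E_t}$ for \eqref{flowvol}, so that $V=-H^s+\lambda$.

\subsection{Smooth flows}
We use the following case of \cite[Theorems 5.1 and 5.3]{JL}.

\begin{theorem}\label{JLthm}
If $E_0$ is smooth and bounded, both flows have a classical solution starting from $E_0$. The boundaries are normal graphs over a fixed smooth hypersurface. The height function is continuous up to $t=0$ and bounded in $C^{\sigma+\eps}$ for some $\eps>0$.
\end{theorem}

By Lemma \ref{boot} below this solution is smooth up to $t=0$. We call such solutions \emph{smooth flows}. The Jacobi operator of a smooth set with outer normal $\nu$ is
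\[
Lw(x)=2\int_{\pa E}\big(w(y)-w(x)\,\nu(x)\cdot\nu(y)\big)K,\qquad c^2(x):=L1(x)=\int_{\pa E}|\nu(y)-\nu(x)|^2K .
\]
If $E^\eps$ is bounded by $\{x+\eps w(x)\nu(x)\}$, then by \cite[Section 3]{JL}
\beq\label{lin}
H^s_{E^\eps}(x+\eps w\nu)=H^s_E(x)-\eps Lw(x)+O(\eps^2),
\eeq
uniformly for $w$ bounded in $C^3$ and $E$ in a compact family of smooth sets. Translation invariance gives $L(e\cdot\nu)=e\cdot\nabla H^s$ for constant vectors $e$. Let $D_t$ be the time derivative along normal trajectories. Since $D_t\nu=\nabla H^s$, we have (cf.\ \cite{SV})
\beq\label{evol}
D_t(e\cdot\nu)=L(e\cdot\nu),\qquad D_tH^s=LH^s-\lambda c^2 .
\eeq

For classical solutions of \eqref{flow} the inclusion $\overline{E_t}\subset F_t$ is preserved in time. Comparison with shrinking balls gives, for both flows and $t_1<t_2$,
\beq\label{balls}
E_{t_1}\triangle E_{t_2}\subset\Big\{\dist(\cdot,\pa E_{t_1})\le C(t_2-t_1)^{1/\sigma}+\int_{t_1}^{t_2}|\lambda|\,dt\Big\}.
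\eeq
For \eqref{flow} this holds also with $t_1=0$ and a rough initial set.

\subsection{Pointwise estimates}
Fix a smooth radially nonincreasing $\chi$, equal to $1$ in $B_{1/2}$ and supported in $B_1$. Set $\chi_\rho=\chi(\cdot/\rho)$, $K_\rho=\chi_\rho K$, $K^\rho=K-K_\rho$ and
\[
c_\rho^2(x)=\int_{\pa E}|\nu(y)-\nu(x)|^2K_\rho ,
\]
which is nondecreasing in $\rho$. For a Lipschitz vector field $X$ the divergence theorem yields
\beq\label{far}
\Big|\int_{\pa E}X\cdot\nu\,K^\rho\Big|\le C\big(|X(x)|\rho^{-\sigma}+\|DX\|_\infty\rho^{-s}\big).
\eeq
Here and in the next lemma $C$ depends only on $n$ and $s$.

\begin{lemma}\label{pointwise}
Let $E$ be smooth and bounded, $x\in\pa E$ and $\Pi=\{(y-x)\cdot\nu(x)<0\}$. For every $\rho>0$,
\beq\label{pw}
\frac1\rho\int_{\pa E}|y-x|^2K_\rho+\int_{E\triangle\Pi}K_\rho\,dy+\Big|\int_{\pa E}(y-x)K_\rho\Big|+|H^s_E(x)|\le C\rho\big(c_\rho^2(x)+\rho^{-\sigma}\big).
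\eeq
In particular, if $c_\rho^2(x)\le\rho^{-\sigma}$ and $\eps\le1/2$, then
\beq\label{flat}
\Ha^n(\pa E\cap B_{\rho/2}(x))\le C\rho^n,\qquad |(E\triangle\Pi)\cap B_{\eps\rho}(x)|\le C\eps^s(\eps\rho)^{n+1}.
\eeq
\end{lemma}

\begin{proof}
Let $x=0$ and $e=\nu(0)$. Since $\Ha^n((E\triangle\Pi)\cap\pa B_\eps)=O(\eps^{n+1})$, no boundary terms at the origin appear below. The identity
\beq\label{ident}
1=e\cdot\nu+\tfrac12|\nu-e|^2
\eeq
gives
\[
\int_{\pa E}|y|^2K_\rho\le\int_E\pa_e(|y|^2K_\rho)\,dy+\tfrac12\rho^2c_\rho^2\le C\rho^2(c_\rho^2+\rho^{-\sigma}).
\]

The field $X=yK_\rho(y)$ satisfies $\Div X\le-sK_\rho$. Apply the divergence theorem in $E$ to $g(y\cdot e/|y|)X$, where $g$ is smooth, $0\le g\le1$ and $g=0$ on $[-1,0]$. The factor $g$ is constant on rays, and $-X\cdot\nu\le|X||\nu-e|$ where $y\cdot e>0$. Letting $g\uparrow\one_{(0,1]}$, and arguing in the same way for $E^c$, we get
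\[
s\int_{E\triangle\Pi}K_\rho\,dy\le\int_{\pa E}|y||\nu-e|K_\rho\le\rho c_\rho^2+\frac1\rho\int_{\pa E}|y|^2K_\rho .
\]

For the third term use \eqref{ident} and subtract the same integral for $\Pi$, which vanishes:
\[
\Big|\int_{\pa E}yK_\rho\Big|\le\rho c_\rho^2+\int_{E\triangle\Pi}|DX|\,dy\le\rho c_\rho^2+C\int_{E\triangle\Pi}K_\rho\,dy+C\rho^{-s}.
\]
Finally $|H^s_E(0)|\le2\int_{E\triangle\Pi}K\,dy$. The bounds \eqref{flat} follow from those for the first two terms.
\end{proof}

\subsection{A linear estimate}
Let $\|\cdot\|_\gamma$ denote the H\"older--Zygmund norm on $\R^n$, which is equivalent to the $C^\gamma$-norm for noninteger $\gamma$. Put
\[
\delta v(x,z)=v(x+z)-v(x)-z\cdot\nabla v(x),\qquad \mathcal Mv(x)=\int_{\R^n}\delta v(x,z)\frac{m(x,z,t)}{|z|^{n+\sigma}}\,dz .
\]

\begin{theorem}\label{schauder}
Let $\gamma>0$ be noninteger, $m\ge1/M$ and $\|m(\cdot,z,t)\|_\gamma\le M$. Let $v\in C_c(\R^n\times[0,1])$ be smooth for $t>0$, with $v(\cdot,0)=0$ and $\sup_t\|v\|_{\sigma+\eps}<\infty$ for some $\eps>0$. If $\pa_tv=\mathcal Mv+f$, then
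\[
\sup_t\|v\|_{\sigma+\gamma}\le C(n,s,\gamma,M)\sup_t\big(\|f\|_\gamma+\|v\|_\infty\big).
\]
\end{theorem}

For $\gamma<1$ this is essentially contained in \cite{MP}. A proof is given in the Appendix.

\section{Transversality and stability}

Fix $Z\in C_c^\infty(\R^{n+1};\R^{n+1})$ with $|Z|\le1$. For $\vartheta,r\in(0,1]$ we say that a smooth bounded set $E$ is \emph{$(\vartheta,r)$-transversal} if
\[
Z(z)\cdot\nu(x)\ge\vartheta\qquad\text{whenever }x\in\pa E\text{ and }|z-x|\le r .
\]
Then $\one_E$ is nonincreasing in $B_r(z)$ along every direction $Z(z)+v$ with $|v|\le\vartheta$. So near each boundary point $z$, at scales up to $c\vartheta r$, the set is a subgraph in the direction $Z(z)$ with Lipschitz constant at most $1/\vartheta$. Moreover $\vartheta\Ha^n(\pa E)\le\int_E\Div Z\le C$.

All our barriers have the following form, in which the field may also depend on time. Let $\alpha=(1-s)/2$. Given a smooth flow on $[0,T]$ and positive smooth functions $\psi(t)\le1$ and $\Lambda(t)$, assume that
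\beq\label{R}
R(t):=r^2-\int_0^t\Big(\frac\Lambda\psi+2|\lambda|\Big)\ge\frac{r^2}2\qquad\text{on }[0,T].
\eeq
For $x\in\pa E_t$ define
\[
d=R(t)-|x-z|^2,\qquad W_z(x,t)=Z(z,t)\cdot\nu(x,t)-\psi(t)d^\alpha,\qquad W(x,t)=\min_{\{z:\,d\ge0\}}W_z(x,t).
\]

\begin{lemma}\label{barrier}
Assume $|Z|+|D_zZ|\le M$. Fix $(x,t)$, let $z$ attain the minimum, and put $\phi=\psi d^\alpha$. There are constants $c_*,C_1>0$, depending only on $n,s,M,r$, such that $\psi\le C_1d^{1-\alpha}$ and the following holds with $\rho=c_*d$. There is a smooth function $\tilde W\ge W$ on $\pa E_t$, equal to $W_z$ near $x$, such that at $(x,t)$
\beq\label{key}
D_tW_z-L\tilde W\ge\pa_tZ(z,t)\cdot\nu+\tfrac12\phi c_\rho^2-\psi'd^\alpha+\big(\alpha\Lambda d^{\alpha-1}-C_1d^{-s}\big).
\eeq
If $W>0$ at earlier times and $W(x,t)=0$, then
\beq\label{zero}
D_tW_z-L\tilde W\le-2\int_{\pa E_t}W_zK_\rho\le0 .
\eeq
\end{lemma}

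\begin{proof}
The function $d^\alpha$ has infinite slope at $d=0$, so $d>0$ at the minimum. If $d\le R/2$, then $|x-z|\ge r/2$, and $\nabla_zW_z=0$ gives $\psi d^{\alpha-1}\le C$. If $d\ge R/2$ this bound is obvious.

Let $\varphi(y,t)=\psi(R-|y-z|^2)^\alpha$. For small $c_*$ we have in $B_\rho(x)$
\[
\phi/2\le\varphi\le2\phi,\qquad d|\nabla\varphi|+d^2|D^2\varphi|\le C\phi .
\]
Omitting $t$, define
\[
\tilde W(y)=\chi_\rho(y-x)W_z(y)+(1-\chi_\rho(y-x))\,Z(z+y-x)\cdot\nu(y).
\]
Since $W_z(y)\ge W(y)$ in $B_\rho(x)$ and $Z(z+y-x)\cdot\nu(y)\ge W_{z+y-x}(y)\ge W(y)$, we have $\tilde W\ge W$. At a first zero of $W$ we have $D_tW_z\le0$, $\tilde W(x)=0$ and $\tilde W\ge\chi_\rho W_z\ge0$. This proves \eqref{zero}.

By the definition of $L$, at the point $x$
\[
\begin{split}
L\tilde W=L(Z(z)\cdot\nu)&-2\int_{\pa E_t}(\varphi-\phi)K_\rho-\phi c_\rho^2\\
&+2\int_{\pa E_t}\big(\phi\,\nu(x)+Z(z+y-x)-Z(z)\big)\cdot\nu(y)\,K^\rho .
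\end{split}
\]
By \eqref{far} the last term is at most $C(\phi\rho^{-\sigma}+\rho^{-s})$. By Taylor's formula and \eqref{pw},
\[
2\Big|\int_{\pa E_t}(\varphi-\phi)K_\rho\Big|+|H^s||\nabla\varphi(x)|\le Cc_*\phi(c_\rho^2+\rho^{-\sigma}),
\]
and we fix $c_*$ so that $Cc_*\le1/2$. On the other hand, \eqref{evol}, \eqref{R} and $|\nabla\varphi(x)|\le2\alpha\psi d^{\alpha-1}$ give
\[
D_tW_z\ge L(Z(z)\cdot\nu)+\pa_tZ\cdot\nu-\psi'd^\alpha+\alpha\Lambda d^{\alpha-1}-|H^s||\nabla\varphi(x)| .
\]
Now \eqref{key} follows, because $\phi d^{-\sigma}=\psi d^{\alpha-1}d^{-s}\le Cd^{-s}$.
\end{proof}

We use two choices of $\Lambda$. Note that $d^{\alpha-1}=d^{-s}d^{-\alpha}$ and $d\le1$. For the constant $\Lambda=\Lambda_0:=(C_1+1)/\alpha$, the bracket in \eqref{key} is at least $1$. For the second choice let $t_0>0$ and
\beq\label{logchoice}
\tau=t+t_0,\qquad G=\log(1/\tau),\qquad\psi=\kappa\tau G,\qquad\Lambda=G^{-\alpha/2}.
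\eeq
Then $\psi'\le\kappa G$ and $\Lambda/\psi$ is integrable at $\tau=0$. Thus \eqref{R} holds for the flow \eqref{flow} when $T+t_0$ is small, depending on $\kappa$ and $r$. If $\frac\alpha2\Lambda d^{-\alpha}\le C_1$, then $d^{-1}\le CG^{1/2}$. Hence in all cases
\beq\label{bracket}
\alpha\Lambda d^{\alpha-1}-C_1d^{-s}\ge\tfrac\alpha2\Lambda d^{\alpha-1}-CG^{1/2}.
\eeq

\begin{proposition}\label{trans}
If a smooth flow starts from a $(\vartheta,r)$-transversal set, then it is $(c\vartheta,r/2)$-transversal as long as $t\le c\vartheta$ and $\int_0^t|\lambda|\le r^2/8$. Here $c=c(n,s,Z,r)>0$.
\end{proposition}

\begin{proof}
Take $\psi=\vartheta/2$ and $\Lambda=\Lambda_0$. Then \eqref{R} holds and $W(\cdot,0)>0$. By \eqref{key} and \eqref{zero}, $W$ has no first zero. It remains to note that $d\ge r^2/4$ when $|x-z|\le r/2$.
\end{proof}

The next result gives uniqueness, and it is also needed for existence.

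\begin{proposition}\label{stab}
Given $\kappa,r\in(0,1]$, the following holds if $T+t_0$ is small. Let $U$ be a smooth function such that $Z(z)\cdot\nabla U(x)\ge1$ whenever $\theta_1\le U(x)\le\theta_2$ and $|x-z|\le r$. For $\theta\in[\theta_1,\theta_2]$ let $(E^\theta_t)_{t\in[0,T]}$ be a smooth solution of \eqref{flow} starting from $\{U<\theta\}$, and assume that $E_t^\theta$ is $(\kappa\tau G,r)$-transversal. If $\Theta:=5(\tau/t_0)^{1/4}(\theta_2-\theta_1)\le r/12$, then
\[
\big(E_t^{\theta_2}\cap B_{r/4}(z)\big)-\Theta Z(z)\subset E_t^{\theta_1}\qquad\text{for every }z .
\]
\end{proposition}

\begin{proof}
Fix $\theta$, and define $W$ on $\pa E_t^\theta$ by \eqref{logchoice} with $\kappa/16$ in place of $\kappa$. Then $W\ge\frac12\min_{d\ge0}Z(z)\cdot\nu\ge\frac12\kappa\tau G$. Put $a=4(\tau/t_0)^{1/4}$. By \eqref{key} and \eqref{bracket}, at every point
\beq\label{strict}
D_t(aW_z)-L(a\tilde W)\ge a\Big(\frac{\kappa G}8-\frac{\kappa G}{16}-CG^{1/2}\Big)\ge1 .
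\eeq
Let $\mathrm{sd}$ be the signed distance from $\pa E_t^\theta$, negative inside, and let $\pi$ be the projection onto $\pa E_t^\theta$. We claim that for all sufficiently small $\eps>0$
\beq\label{squeeze}
\mathrm{sd}<\eps aW\circ\pi\ \text{ on }\overline{E_t^{\theta+\eps}},\qquad \mathrm{sd}>-\eps aW\circ\pi\ \text{ outside }E_t^{\theta-\eps},
\eeq
where away from $\pa E_t^\theta$ only the sign of $\mathrm{sd}$ matters. This holds at $t=0$, because then $aW\ge2/|\nabla U|$.

Suppose the first inequality fails for the first time at $y=x+\eps aW(x,t)\nu$. Then the normal graph of $\eps a\tilde W$ touches $E_t^{\theta+\eps}$ from outside at $y$. By \eqref{lin}, the velocity of $E_t^{\theta+\eps}$ at $y$ is at most $-H^s(x)+\eps L(a\tilde W)+O(\eps^2)$. At earlier times this set lies below the graph of $\eps aW_z$ near $y$, so the same velocity is at least $-H^s(x)+\eps D_t(aW_z)+O(\eps^2)$. The errors are uniform in $(x,t)$, because $d$ is bounded below. This contradicts \eqref{strict} for small $\eps$. The second inequality is proved in the same way, using complements.

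Now fix $t$ and $z$, and let $e=\frac54aZ(z)$. On $\pa E_t^\theta\cap B_{r/2}(z)$ we have $e\cdot\nu\ge\frac54aW>0$. So \eqref{squeeze} implies, for $y\in B_{r/3}(z)$ and $\eps<\eps(\theta)$,
\[
y\in E_t^{\theta+\eps}\ \Rightarrow\ y-\eps e\in E_t^\theta,\qquad y\in E_t^\theta\ \Rightarrow\ y-\eps e\in E_t^{\theta-\eps}.
\]
By compactness, $[\theta_1,\theta_2]$ splits into finitely many intervals, each having an endpoint $\theta$ and length less than $\eps(\theta)$. Applying the implications successively proves the result.
\end{proof}

\section{Regularity estimates for transversal flows}

We begin with a local bootstrap argument; compare \cite{BFV,JL2}. We write $B'_\varrho$ for balls in $\R^n$.

\begin{lemma}\label{boot}
Suppose that for $t\in(0,1]$ a classical solution is, in $B'_2\times(-2h,2h)$, the subgraph of a function $u$ with $|u|\le h$. Assume $\|u(\cdot,t)\|_{C^{1+\gamma}}+|\lambda|\le M$ for some $\gamma\in(0,1)$. Then
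\[
\|u(\cdot,t)\|_{C^k(B'_1)}\le C(n,s,k,\gamma,h,M)\qquad\text{for }t\ge1/2 .
\]
Moreover, the solution in Theorem \ref{JLthm} is smooth up to $t=0$.
\end{lemma}

\begin{proof}
Take cut-off functions $\zeta_1,\zeta\in C_c^\infty(B'_2)$ with $\zeta_1=1$ near $\operatorname{supp}\zeta$. Let $\tilde E$ be the subgraph of $\tilde u=\zeta_1u$. With $\mathcal G(p)=2\int_0^p(1+q^2)^{-(n+\sigma)/2}dq$, Fubini's theorem gives
\beq\label{graph}
-H^s_{\tilde E}(x,\tilde u(x))=\int_{\R^n}\Big[\mathcal G\Big(\frac{\tilde u(x+z)-\tilde u(x)}{|z|}\Big)-\mathcal G\Big(\frac{z\cdot\nabla\tilde u(x)}{|z|}\Big)\Big]\frac{dz}{|z|^{n+s}} .
\eeq
So on $\operatorname{supp}\zeta$ we have $\pa_t\tilde u=\mathcal M\tilde u+f$, where
\[
m=\sqrt{1+|\nabla\tilde u|^2}\int_0^1\mathcal G'\Big(\frac{z\cdot\nabla\tilde u+q\,\delta\tilde u}{|z|}\Big)dq,\qquad f=\sqrt{1+|\nabla\tilde u|^2}\,\big(\lambda+P(x,\tilde u,t)\big).
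\]
The function $P(\cdot,t)=2K*(\one_{E_t}-\one_{\tilde E})$ has bounded spatial derivatives of all orders near the graph over $\operatorname{supp}\zeta$. Also $\delta\tilde u/|z|$ is an average of differences of translates of $\nabla\tilde u\cdot z/|z|$. Hence, for any $\gamma>0$, a bound on $\|\tilde u\|_{1+\gamma}$ bounds $\|m(\cdot,z,t)\|_\gamma$, $1/m$ and $\|\zeta f\|_\gamma$. It also bounds the $\|\cdot\|_\gamma$-norm of
\[
\mathcal M(\zeta\tilde u)-\zeta\mathcal M\tilde u=\int\Big[\big(\zeta(x+z)-\zeta(x)\big)\big(\tilde u(x+z)-\tilde u(x)\big)+\tilde u(x)\,\delta\zeta(x,z)\Big]\frac{m\,dz}{|z|^{n+\sigma}},
\]
since the square bracket has norm at most $C\min\{|z|^2,|z|\}$.

Apply Theorem \ref{schauder} to $\zeta\tilde u$ multiplied by a cut-off in time. A bound in $C^{1+\gamma}$ then improves to a bound in $\|\cdot\|_{1+\gamma+s}$ on a smaller region. Iteration, avoiding integer exponents, proves the first claim. For the second apply the same argument to $\zeta(\tilde u-\tilde u(\cdot,0))$, without a cut-off in time. Time derivatives are then bounded by differentiating the equation.
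\end{proof}

In the rest of the section constants may depend on $n,s,Z,\vartheta,r$.

\begin{lemma}\label{velocity}
Let a smooth flow on $[0,T]$ be $(\vartheta,r)$-transversal, with $T\le c$ and $\int_0^T|\lambda|\le r^2/8$. Then
\[
\|H^s_{E_t}\|_\infty\le C\Big(t^{-s/\sigma}+\sup_{[t/2,t]}|\lambda|\Big).
\]
\end{lemma}

\begin{proof}
Take $\psi=\vartheta/2$ and $\Lambda=\Lambda_0$. Then $\vartheta/2\le W\le1$, and in Lemma \ref{barrier} we have $\phi,\rho\ge c$, hence also $c^2\le c_\rho^2+C$. For $t'\in(t/2,t]$ let
\[
\mu(t')=N\Big((t'-t/2)^{-s/\sigma}+\sup_{[t/2,t]}|\lambda|\Big).
\]
Suppose that $|H^s|=\mu W$ for the first time at $(x,t')$. By \eqref{evol}, $D_t(\mu W_z)\le\mu L\tilde W+|\lambda|c^2$ at this point. So \eqref{key} gives
\[
\mu\big(\tfrac12\phi c_\rho^2+1\big)\le|\mu'|+|\lambda|(c_\rho^2+C).
\]
For large $N$ this implies $c_\rho^2\le C/(t'-t/2)$. Then \eqref{pw}, with radius $\min\{\rho,(t'-t/2)^{1/\sigma}\}$, yields $|H^s(x)|\le C(t'-t/2)^{-s/\sigma}$, with $C$ independent of $N$. For large $N$ this contradicts $|H^s(x)|\ge\mu\vartheta/2$.
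\end{proof}

\begin{proposition}\label{curv}
Assume in addition to the hypotheses of Lemma \ref{velocity} that $|\lambda|\le Nt^{-s/\sigma}$. Then \eqref{rates} holds, with constants depending also on $N$.
\end{proposition}

\begin{proof}
Suppose the bound for $k=0$ fails. Then there are flows for which $Q_j=\max t^{1/\sigma}|A|\to\infty$. Translate the maximum point $(x_j,t_j)$ to $(0,0)$ and rescale parabolically so that $|A|(0,0)=1$. On the time interval $[-1,0]$ the rescaled flows satisfy $|A|\le2$, and $|H^s|+|\lambda|\le CQ_j^{-s}$ by Lemma \ref{velocity}. After a rotation they are subgraphs with Lipschitz constant at most $1/\vartheta$ in cylinders which exhaust $\R^{n+1}$. By Lemma \ref{boot}, a subsequence converges locally smoothly at time $0$. The limit is the subgraph of a smooth Lipschitz function $u$ on $\R^n$ with $H^s=0$ and $|A|(0)=1$.

Such a function is affine, as in \cite{FV}. Indeed, differentiating \eqref{graph} shows that $v=\pa_iu$ is a bounded solution of
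\[
\mathrm{p.v.}\int_{\R^n}\big(v(y)-v(x)\big)\,\mathcal G'\Big(\frac{u(y)-u(x)}{|y-x|}\Big)\frac{dy}{|y-x|^{n+\sigma}}=0 .
\]
The kernel is symmetric and comparable to $|y-x|^{-n-\sigma}$. For such equations Kassmann's estimate \cite{Kas} gives $\operatorname{osc}_{B'_\varrho}v\le C(\varrho/R)^\gamma\|v\|_\infty$ for all $\varrho<R$, with some $\gamma>0$. Letting $R\to\infty$ we see that $v$ is constant, a contradiction.

The bounds for $k\ge1$ follow from Lemma \ref{boot}, applied at a small multiple of the scale $t^{1/\sigma}$.
\end{proof}

For \eqref{flow} we may shift the time origin, and two consequences follow. First, \emph{a smooth flow can be continued as long as it stays uniformly transversal}. Indeed, it converges to a smooth set at the final time, and Theorem \ref{JLthm} and Lemma \ref{boot} extend it smoothly. Second, flows which are uniformly transversal on compact subsets of $(0,T]$ converge smoothly, along a subsequence, to a classical solution. Both statements hold for \eqref{flowvol} once $\lambda$ satisfies the bounds above.

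\section{Proof of the Main Theorem: existence and uniqueness}

\begin{lemma}\label{defining}
Let $E_0$ be a bounded $C^{0,\beta}$-set. There are a field $Z$ as in Section 3, a function $U\in C^{0,\beta}(\R^{n+1})$ and $r_0,\theta_0\in(0,1)$ with the following properties. We have $E_0=\{U<0\}$ and $\pa E_0=\{U=0\}$, the set $\{U\le4\theta_0\}$ is bounded, and for every $z$
\beq\label{mono}
Z(z)\cdot\nabla U\ge1\quad\text{in }B_{2r_0}(z)\cap\{|U|<4\theta_0\}
\eeq
in the sense of distributions.
\end{lemma}

\begin{proof}
Cover $\pa E_0$ by finitely many balls $B_\varrho(p_i)$ such that $E_0=\{h_i<0\}$ in $B_{10\varrho}(p_i)$. Here $h_i(x)=x\cdot e_i-u_i(x)$, where $e_i$ is a unit vector and $u_i\in C^{0,\beta}$ is constant in the direction $e_i$.

Near $\pa E_0$, in $B_{5\varrho}(p_i)\cap B_{5\varrho}(p_j)$, we have $\pa_{e_j}h_i\ge0$. Indeed, $x^0=x-h_i(x)e_i$ lies on $\pa E_0$, so $x^0+qe_j\notin E_0$ for small $q>0$. This means that $h_i(x+qe_j)\ge h_i(x)$.

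Take $0\le\zeta_i\in C_c^\infty(B_{4\varrho}(p_i))$ with $\zeta_i=1$ in $B_{3\varrho}(p_i)$, and set $U=2\sum\zeta_ih_i$ near $\pa E_0$. In $B_{3\varrho}(p_j)$, close to $\pa E_0$,
\[
\pa_{e_j}U\ge2-C\dist(\cdot,\pa E_0)^\beta\ge1 .
\]
Extend $U$ to $\R^{n+1}$ keeping its sign, and equal to $1$ far away. Finally let $Z=\sum\eta_je_j$, where $0\le\eta_j\in C_c^\infty(B_{2\varrho}(p_j))$ and $\sum\eta_j\le1$, with equality near $\pa E_0$. Then \eqref{mono} holds for small $r_0$ and $\theta_0$.
\end{proof}

For small $\delta$ the mollifications $U_\delta$ satisfy
\[
|U_\delta-U|\le C_0\delta^\beta,\qquad|\nabla U_\delta|\le C_0\delta^{\beta-1},
\]
and $Z(z)\cdot\nabla U_\delta(x)\ge1$ if $|x-z|\le r_0$ and $|U_\delta(x)|\le3\theta_0$. Thus for $|\theta|\le2\theta_0$ the set $\{U_\delta<\theta\}$ is smooth and $(\delta^{1-\beta}/C_0,r_0)$-transversal.

\begin{proof}[\textbf{Proof of part (i)}]
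We may assume $\beta\le1/2$. For small $\tau$ define $\delta(\tau)$ by $\delta^{1-\beta}=\tau G^2$, where $G=\log(1/\tau)$. Then
\beq\label{delta}
\delta(\tau)^\beta=(\tau G^2)^{\frac\beta{1-\beta}},\qquad\frac\beta{1-\beta}\ge\frac1\sigma,
\eeq
and the inequality is strict if $\beta>1/(2+s)$. Let $E_t^{\tau,\theta}$ be the smooth solution of \eqref{flow} starting from $\{U_{\delta(\tau)}<\theta\}$.

\medskip
\textbf{Step 1:} (\emph{Very short times.})
Let $\tau$ be small and $|\theta|\le2\theta_0$. By Proposition \ref{trans} and the continuation criterion, $E_t^{\tau,\theta}$ exists on $[0,\tau]$ and is $(c\tau G^2,r_0/2)$-transversal. Proposition \ref{stab} therefore applies to these flows with $t_0=T=\tau$, $\kappa=1$ and $r=r_0/2$. In this case $\Theta\le6(\theta_2-\theta_1)$.

\medskip
\textbf{Step 2:} (\emph{A uniform time of existence.})
Let $|\theta|\le\theta_0$, let $t_0$ be small and write $E_t=E_t^{t_0,\theta}$. Define $W$ by \eqref{logchoice} with $r=r_0/16$. We claim that $W>0$ for $t\le T$, if first $\kappa$ and then $T$ are chosen small, independently of $t_0$ and $\theta$. This implies that $E_t$ exists on $[0,T]$ and is $(c\kappa\tau G,r_0/32)$-transversal.

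Initially $W>0$. Suppose that it vanishes for the first time at $(x,t)$, with minimizer $z$, and put $e=Z(z)$. From \eqref{key}, \eqref{zero} and \eqref{bracket} we get, for small $\tau$,
\beq\label{budget}
2\int_{\pa E_t}W_zK_\rho+\tfrac12\phi c_\rho^2+\tfrac\alpha2G^{-\alpha/2}d^{\alpha-1}\le2\kappa G .
\eeq
All terms are nonnegative and $\alpha<1/2$. Hence $d\ge cG^{-5/2}$, and so
\beq\label{logs}
\rho\ge G^{-3},\qquad c_\rho^2\le4/(\tau d^\alpha)\le G^2/\tau .
\eeq
Recall that on $\pa E_t\cap B_\rho(x)$ we have $W_z\ge0$, $e\cdot\nu\ge0$ and $W_z\ge e\cdot\nu-2\phi$. We show that the first term in \eqref{budget} is in fact larger than $2\kappa G$.

\smallskip
\emph{The case $\beta>1/(2+s)$.} Let $\ell=(\tau/G^2)^{1/\sigma}$. By \eqref{logs}, $\ell\le\rho$ and $c_\ell^2\le\ell^{-\sigma}$. By \eqref{flat} there is $\varrho=c\ell\le\ell/6$ such that both $E_t$ and its complement fill at least a quarter of $B_\varrho(x)$.

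Put $\eps=C_0\delta(\tau)^\beta$ and $F^\pm=E_t^{\tau,\theta\pm3\eps}$. These sets exist by Step 1, since $t\le\tau$. As $|U_{\delta(t_0)}-U_{\delta(\tau)}|\le2\eps$, comparison gives $F^-\subset E_t\subset F^+$. Step 1 also gives
\[
(F^+\cap B_{r_0/8}(z))-\Theta e\subset F^-,\qquad0<\Theta\le36\eps .
\]
By \eqref{delta}, $\Theta\le\varrho$ for small $\tau$. Hence both $F^-$ and its complement fill a fixed portion of $B_{2\varrho}(x)$. The relative isoperimetric inequality yields $\Ha^n(\pa F^-\cap B_{2\varrho}(x))\ge c\ell^n$.

If $y\in\pa F^-\cap B_{2\varrho}(x)$, then $y\in\overline{E_t}$ and $y+\Theta e\notin E_t$. So the line through $y$ parallel to $e$ meets $\pa E_t\cap B_{3\varrho}(x)$. By transversality, $y$ is the only point of $\pa F^-\cap B_{2\varrho}(x)$ on this line. Projecting along $e$ and using Step 1,
\[
\int_{\pa E_t\cap B_{3\varrho}(x)}e\cdot\nu\ge\int_{\pa F^-\cap B_{2\varrho}(x)}e\cdot\nu\ge c\tau G^2\ell^n .
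\]
With the area bound in \eqref{flat} and $\phi\le\tau G$ we conclude that
\[
\int_{\pa E_t}W_zK_\rho\ge\ell^{-\sigma}(c\tau G^2-C\tau G)\ge cG^4 .
\]
This contradicts \eqref{budget}.

\smallskip
\emph{The case $n=1$, $\beta=1/(2+s)$.} By \eqref{balls} and \eqref{delta} there is $\eps=C\tau^{\beta/\sigma}$ such that $U\le\theta+\eps$ in $\overline{E_t}$ and $U\ge\theta-\eps$ outside $E_t$. Let $\varrho_1=8\eps$ and $\varrho_1\le\varrho\le\sqrt{\varrho_1}$. Note that $\sqrt{\varrho_1}\le\rho/4$ by \eqref{logs}.

For $|v|\le c\varrho^{1/\beta}$, \eqref{mono} and the H\"older continuity of $U$ give $x+v-\varrho e\in E_t$ and $x+v+\varrho e\notin E_t$. Also $|e|\ge c$, as one sees from $e\cdot\nabla U_\delta(x)\ge1$ with a fixed $\delta$. Projecting along $e$,
\[
\int_{\pa E_t\cap B_{2\varrho}(x)}e\cdot\nu\ge c\varrho^{2+s}.
\]
Consider $\bar K(y)=\chi_\rho(y)(|y|^2+\varrho_1^2)^{-(2+s)/2}\le K_\rho(y)$. Since $\bar K\ge c\int_{\varrho_1}^{\sqrt{\varrho_1}}\one_{B_{2\varrho}}\varrho^{-3-s}d\varrho$, we obtain $\int_{\pa E_t}e\cdot\nu\,\bar K\ge cG$. By \eqref{ident} and the divergence theorem, $\int_{\pa E_t}\bar K\le\frac12c_\rho^2+C\varrho_1^{-\sigma}$. Using $\phi c_\rho^2\le4\kappa G$ from \eqref{budget}, we get
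\[
\int_{\pa E_t}W_zK_\rho\ge\int_{\pa E_t}W_z\bar K\ge cG-4\kappa G-C\tau^{1-\beta}G,
\]
with $c$ independent of $\kappa$. For small $\kappa$ and $\tau$ this contradicts \eqref{budget}.

\medskip
\textbf{Step 3:} (\emph{Passage to the limit.})
Let $E_t^\pm=E_t^{t_0,\theta^\pm}$ with $\theta^\pm=\pm2C_0\delta(t_0)^\beta$. Then $\overline{E_0^-}\subset E_0$ and $\overline{E_0}\subset E_0^+$. By Step 2 and Proposition \ref{stab}, after decreasing $T$, every point of $E_t^+$ lies within distance $Ct_0^{-1/4}\delta(t_0)^\beta$ of $E_t^-\subset E_t^+$. This distance tends to zero with $t_0$, by \eqref{delta} and $1/\sigma>1/4$.

By Section 4, along a sequence $t_0\to0$ both flows converge smoothly on $(0,T]$. The limits are the same classical solution, and it starts from $E_0$ by \eqref{balls}. Any classical solution starting from $E_0$ lies strictly between $E_t^-$ and $E_t^+$ for small $t$, and hence for all $t$ in the common interval. So it coincides with the limit.
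\end{proof}

For the volume preserving flow it remains to bound $\lambda$.

\begin{proposition}\label{lambda}
Let a smooth solution of \eqref{flowvol} on $[0,T]$, $T\le1$, be $(\vartheta,r)$-transversal. Then $\int_I|\lambda|\le C|I|^{1/\sigma}$ for every interval $I\subset[0,T]$. If $T\le c$, then $|\lambda|\le Ct^{-s/\sigma}$. The constants depend only on $n,s,Z,\vartheta,r$.
\end{proposition}

\begin{proof}
\textbf{Step 1:} (\emph{The integral bound.})
We have $c\le\Ha^n(\pa E_t)\le C$ and $|E_t\triangle(E_t+y)|\le C|y|$. If $X$ is a field with $|X|+\varrho|DX|\le1$ and $\varrho\le1$, then
\beq\label{firstvar}
\Big|\int_{\pa E_t}H^s\,X\cdot\nu\Big|\le C\varrho^{-s}.
\eeq
Indeed, the part of $H^s$ coming from $K^\varrho$ is bounded by $C\varrho^{-s}$. The other part contributes the first variation of $\int_E\int_{E^c}K_\varrho$ along $X$. By a change of variables this is at most $C\varrho^{-1}\int_{B_\varrho}|E_t\triangle(E_t+y)|K(y)\,dy$.

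Multiplying $\lambda=V+H^s$ by $Z\cdot\nu\ge\vartheta$ and integrating, we find $|\lambda|\le C(1+\|V\|_{L^2})$. The fractional perimeter $P_s(E)=\frac12\int|E\triangle(E+y)|K(y)\,dy$ satisfies $\frac d{dt}P_s(E_t)=-\|V\|_{L^2}^2$. Let $I=[t_1,t_2]$ and $D=|I|^{1/\sigma}+\int_I|\lambda|$. By \eqref{balls}, $|E_{t_1}\triangle E_{t_2}|\le CD$, and so
\[
\int_I\lambda^2\le C|I|+C\int\min\{|y|,D\}K(y)\,dy\le CD^{1-s}.
\]
Thus $D^2\le2|I|^{2/\sigma}+C|I|D^{1-s}$, which gives $D\le C|I|^{1/\sigma}$.

\medskip
\textbf{Step 2:} (\emph{Flatness controls the normal.})
We claim that for every small $\eps>0$ there is $\eta\in(0,\eps)$ with the following property. Let $x_0\in\pa E_t$ and $\varrho\le\min\{r,t^{1/\sigma}\}$. If $\pa E_t\cap B_{4\varrho}(x_0)$ lies within distance $\eta\varrho$ of a hyperplane, then $|v\cdot\nu(x_0)|\le\eps$ for every unit vector $v$ parallel to it.

Rescale so that $\varrho=1$, shift the given time to $0$, and work on a short interval $[-\tau_0,0]$. By transversality there are interior and exterior balls of radius $cD$ within distance $D$ of every boundary point, for all small $D$. Hence Step 1 and \eqref{balls} show that $\pa E_t\cap B_3(x_0)$ lies within distance $q(t)=\eta+C|t|^{1/\sigma}$ of the hyperplane.

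Apply Lemma \ref{barrier} with $r=1$, $\psi=\eps\vartheta/2$, $\Lambda=\Lambda_0$ and the field
\[
b(t)Z(z)+\chi(z-x_0)v,\qquad b'=-\kappa q^{-\sigma},\quad b(-\tau_0)=2/\vartheta,\quad b(0)=\eps .
\]
Condition \eqref{R} holds for small $\tau_0$. The conditions on $b$ determine $\kappa$, and $\kappa\to0$ as $\eta\to0$, because $\int q^{-\sigma}dt\to\infty$.

Initially $W>0$. At a first zero we have $\chi(z-x_0)\,v\cdot\nu\le-\eps\vartheta/2$. So $x\in B_2(x_0)$ and $|v\cdot\nu(x)|\ge\eps\vartheta/2$. Moreover $\phi,\rho\ge c_\eps$, and \eqref{key}, \eqref{zero} give $c_\rho^2\le C_\eps\kappa q^{-\sigma}$. Given $N$, choose $\tau_0$ and then $\eta$ so small that $\ell=Nq$ satisfies $\ell\le\rho$ and $c_\ell^2\le\ell^{-\sigma}$.

By \eqref{flat}, $E_t$ agrees with the tangent half-space $\Pi$ up to a fraction $CN^{-s/2}$ of the ball $B_{\sqrt Nq}(x)$. In this ball, outside a slab of width $2q$, the set $E_t$ is symmetric under reflection across $x+v^\perp$. Therefore $|v\cdot\nu(x)|\le CN^{-s/2}$, a contradiction for large $N$. Thus $W>0$ at time $0$. Choosing $x=z=x_0$ gives $v\cdot\nu(x_0)\ge-\eps$, and the same holds for $-v$.

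\medskip
\textbf{Step 3:} (\emph{The pointwise bound.})
For a compactly supported Lipschitz function $u$ on $\R^n$ let
\[
\Omega(x,\varrho)^2=\inf_{l\text{ affine}}\varrho^{-n-2}\int_{B'_\varrho(x)}|u-l|^2 .
\]
Dorronsoro's theorem \cite{Dor} states that $\int_0^\infty\!\int_{\R^n}\Omega^2\,dx\,d\varrho/\varrho\le C\|\nabla u\|_{L^2}^2$. For Lipschitz $u$, smallness of $\Omega$ implies uniform closeness to an affine function on a smaller ball. Cover $\pa E_t$ by a bounded number of graphs. By the pigeonhole principle there is $\varrho\in[c_\eps t^{1/\sigma},t^{1/\sigma}]$ for which the hypothesis of Step 2 holds at all $x_0\in\pa E_t$ outside a set of measure $\eps$.

Let $X=-c_n\varrho\nabla(\one_{E_t})_\varrho$, where $(\cdot)_\varrho$ is radial mollification and $c_n$ is chosen so that $X=\nu$ on the boundary of a half-space. At the good points, $X$ and $\nu$ are both within $C\eps$ of the upward normal of the approximating hyperplane. Hence $\int_{\pa E_t}|1-X\cdot\nu|\le C\eps$, and \eqref{firstvar} gives
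\[
|\lambda(t)|\le C_\eps t^{-s/\sigma}+C\eps\|H^s_{E_t}\|_\infty .
\]
By Lemma \ref{velocity}, the finite number $Q=\sup t^{s/\sigma}|\lambda|$ satisfies $Q\le C_\eps+C\eps(1+Q)$. Choosing $\eps$ small completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of part (iii)}]
For $\beta=1$ the sets $\{U_\delta<0\}$ are $(1/C_0,r_0)$-transversal for all small $\delta$. Run either flow from them. By Proposition \ref{trans} it stays uniformly transversal while $t\le c$ and $\int_0^t|\lambda|\le r_0^2/8$. By Proposition \ref{lambda} the latter condition persists for a time independent of $\delta$. Propositions \ref{lambda} and \ref{curv} now give existence on a uniform interval, together with \eqref{rates}. A subsequence converges to a classical solution, which starts from $E_0$ by \eqref{balls}. For \eqref{flow} it is the solution of part (i), by uniqueness.
\end{proof}

\section{Proof of the Main Theorem: optimality}

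Let $p=1/\beta$. In part (ii) we have $p\ge2+s$, with strict inequality if $n=1$. We write $x=(x',\xi)\in\R^n\times\R$. The cylinder $\mathcal C_a=\{|x'|<a\}$ has fractional mean curvature $\omega a^{-s}$ with $\omega=\omega(n,s)>0$.

Let $S=\{0\}\cup\{-2^{-k}:k\ge0\}$ and
\[
\varrho_0(\xi)=\eps_0\int_\xi^0\dist(\zeta,S)^{p-1}d\zeta,\qquad E_0=\{-2<\xi<0,\ |x'|<\varrho_0(\xi)\}\cup B_1(3e_{n+1}).
\]
We set $\varrho_0=0$ for $\xi>0$. Every interval of length $l$ in $[-2,0]$ contains an interval of length $l/8$ which avoids $S$. So $\varrho_0^{-1}$ is H\"older continuous with exponent $1/p$. The bottom edge of the spike is Lipschitz, and thus $E_0$ is a $C^{0,\beta}$-set. The attraction of the ball increases upwards at the rate
\[
F_1:=-2\int_{B_1(3e_{n+1})}\pa_{n+1}K(y)\,dy>0 .
\]
We assume that a classical solution $(E_t)_{t\in(0,T]}$ starts from $E_0$, and show that the spike pinches off near the height $-2^{-k}$.

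The parameters are chosen in this order: $\eps_1=\eps_1(n,s,p)$ small, $N$ large, $\eps_0=\eps_1/(2^{p+2}N)$, and $k$ large. Constants $C,c$ do not depend on $N$ or $k$. The symbol $o(1)$ denotes a quantity which can be made arbitrarily small by taking first $N$ and then $k$ large.

\medskip
\textbf{Step 1:} (\emph{The barriers.})
Let $w=\varrho_0(-2^{-k})$, and translate so that the height $-2^{-k}$ becomes $0$. Then $|\varrho_0(\xi)-w|\le\eps_0|\xi|^p$. For $t\le Cw^\sigma$, \eqref{balls} gives
\beq\label{crude}
|x'|\le Cw+2^p\eps_0|\xi|^p\qquad\text{on }\overline{E_t}\cap\{|\xi|\le1\}.
\eeq
Define $h$ by $h^{p-1}=Nw^\sigma$, and put $D(\xi)=(h^2+\xi^2)^{1/2}$ and $M(\xi)=D^p/N$. Then
\[
M\ge w^\sigma D,\qquad M(0)=w^\sigma h,\qquad w/h\le N^{-1/\sigma}=o(1).
\]
Let $a(t)$ and $b(t)$ solve
\[
a'=-\omega a^{-s}+F_0,\quad a(0)=w,\qquad b'=F_1a^s,\quad b(0)=0,
\]
where
\[
F_0=2\int_{\{|y_{n+1}|>h\}}g(y)K(y)\,dy,\qquad g=\one_{E_t}-\one_{\mathcal C_a}.
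\]
The function $F_0$ is continuous in $t$ and locally Lipschitz in $a$. Finally set $\eps(t)=\eps_1(2w^s-a^s)$, $Y^\pm=a^{-\sigma}(b\xi\pm\eps M)$ and
\[
\mathcal I_t=\{|x'|^2<a^2(1+2Y^-)\},\qquad\mathcal O_t=\{|x'|<a(1+Y^+)\}.
\]
Consider the conditions
\begin{itemize}
\item[(I)] $\overline{\mathcal I_t}\subset E_t$ and $\overline{E_t}\cap\{|\xi|\le1\}\subset\mathcal O_t$;
\item[(II)] $\min_\xi Y^+>-1$;
\item[(III)] $|F_0|<\frac12\omega a^{-s}$.
\end{itemize}
Conditions (I) and (II) hold at $t=0$, because $\eps_0|\xi|^p<\eps_1M$. So does (III), by the estimate at the start of Step 2. Let $t_1>0$ be the first time when one of them fails. We work on $[0,t_1]$ and prove that (II) is the one which fails.

By (III), $a$ decreases and $t_1\le Cw^\sigma<T$. Also $b$ is comparable to $w^{s+\sigma}-a^{s+\sigma}$, with constants independent of $\eps_1$. We fix $\eps_1$ so that $5\eps M(h)\le bh$ whenever $a\le w/2$. Then (II) at $\xi=-h$ gives $a^\sigma\ge4\eps M(h)$, and for $a\ge w/2$ this is obvious when $k$ is large. Consequently
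\beq\label{lowera}
Y^-(h,t)\ge-\tfrac14,\qquad a^\sigma\ge cw^{s+\sigma}h,\qquad w^2/a=o(1).
\eeq
Since $b\le Cw^{s+\sigma}$, we also have
\beq\label{Yder}
|\pa_\xi^jY^\pm|\le Cw^sa^{-\sigma}MD^{-j},\qquad j=0,1,2 .
\eeq
Moreover, for a suitable constant $C_2$,
\beq\label{dicho}
b|\xi|\le\eps M/2\ \text{ if }|\xi|\ge C_2h,\qquad w^sM\le Ca^\sigma\ \text{ if }|\xi|\le C_2h .
\eeq

\medskip
\textbf{Step 2:} (\emph{The far field.})
By (I), \eqref{crude} and \eqref{Yder}, for $|\zeta|\le1$
\[
\int_{\R^n}|g(y',\zeta)|\,dy'\le C(w/a)^sM(\zeta)(w+|\zeta|^p)^{n-1}.
\]
Since $w+|\zeta|^p\le CD(\zeta)$ and $p\ge2+s$, it follows that $|F_0|\le C(w/a)^s$. So (III) does not fail for large $k$.

Let $x=(x',\xi)$ satisfy $|x'|+M(\xi)\le Cw$, so that $D=D(\xi)\to0$ as $k\to\infty$. Let $J=\{|y_{n+1}-\xi|\le c_0D\}$ for a small fixed $c_0$. We claim that
\beq\label{farfield}
2\int_{J^c}g(y)K(y-x)\,dy=F_0+F_1\xi+o(1)(w/a)^sD .
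\eeq
The region $|y_{n+1}|\le4D$ contributes at most $C(w/a)^sD^{p-\sigma}/N\le C(w/a)^sD/N$ to the left-hand side and to $F_0$. In the region $4D<|y_{n+1}|\le1$ the two contributions differ by at most
\[
C\Big(\frac wa\Big)^s\frac DN\int_h^1\zeta^{p-3-s}\Big(\frac w\zeta+\zeta^{p-1}\Big)^{n-1}d\zeta .
\]
The integral is bounded, because $p>2+s$ or $n\ge2$. In the region $|y_{n+1}|>1$ we have
\[
K(y-x)-K(y)=-\xi\,\pa_{n+1}K(y)+O\big((w+D^2)|y|^{-n-\sigma-1}\big).
\]
There, as $k\to\infty$, the function $g$ converges to the characteristic function of the ball together with a piece of the spike of volume $O(\eps_0^n)$. So the two contributions differ by $F_1\xi+o(1)D$. This proves \eqref{farfield}.

\medskip
\textbf{Step 3:} (\emph{The barriers are not touched.})
Suppose that (II) holds at $t_1$ and that $\pa E_{t_1}$ touches one of the barriers at $x=(x',\xi)$. Let $\rho=|x'|$, and let $Y$ be the corresponding value $Y^\pm(\xi,t_1)$.

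For the inner barrier, $Y\ge-1/2$ and \eqref{dicho} give $w^sM\le Ca^\sigma$. For the outer one, either the same holds or, by \eqref{dicho} and \eqref{crude},
\[
\tfrac12\eps_1(w/a)^sM\le\rho\le Cw+\tfrac14\eps_1M .
\]
In all cases $\rho+(w/a)^sM\le Cw$. So $\xi$ is close to $0$ and \eqref{farfield} applies. Put
\[
\eta=(w/a)^sM/D\le Cw/D=o(1),\qquad\Sigma=a^{-\sigma}M .
\]
We have $(w/a)^sD\le\Sigma$, $\eta a^{-s}\le(w/D)\Sigma$ and $|Y|\le Cw^s\Sigma$. Together with \eqref{lowera} and (III) this gives
\beq\label{slack}
\eta a^{-s}+(|F_0|+D)(|Y|+\eta)=o(1)\Sigma,\qquad a^{-s}\eps'M\ge\tfrac12s\omega\eps_1\Sigma .
\eeq

\smallskip
\emph{Contact near a tip of $\mathcal I_t$.} Let $x\in\pa\mathcal I_{t_1}$ with $1+2Y\le X_0$, where $X_0=X_0(n,s)$ is small. The barrier is $\{\Phi>0\}$ with $\Phi=a^2(1+2Y^-)-|x'|^2$. We have $\nabla\Phi(x)\ne0$, since $Y^-$ is concave in $\xi$ and $\max Y^-\ge-1/4$. By \eqref{Yder},
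\[
|\nabla\Phi(x)|\le(2\sqrt{X_0}+o(1))a,\qquad\|D^2\Phi\|\le3\ \text{ in }B_{D/2}(x).
\]
So $E_{t_1}$ has an interior tangent ball of radius $|\nabla\Phi|/3$ at $x$, and first contact forces
\[
\pa_t\Phi\ge-|\nabla\Phi|H^s_{E_{t_1}}(x)\ge-C(n,s)|\nabla\Phi|^{1-s}.
\]
However,
\beq\label{Phit}
\tfrac12\pa_t\Phi=aa'\big(1+(1-s)Y\big)+aF_1\xi-a^{1-s}\eps'M ,
\eeq
which is at most $-(\frac\omega4-o(1))a^{1-s}$. For small $X_0$ this is a contradiction.

\smallskip
\emph{The curvature in the remaining cases.} For small $c_0$ the barrier is given in $J$ by $\{|y'|<\varrho(y_{n+1},t)\}$. Here $\varrho>0$, $|\pa_\xi\varrho|\le C\eta$ and $|\pa_\xi^2\varrho|\le C\eta/D\le C\eta/\rho$. Let $\mathcal B$ be the set which equals the barrier in $J$ and $\mathcal C_\rho$ outside $J$. Then
\[
|H^s_{\mathcal B}(x)-\omega\rho^{-s}|\le C\eta\rho^{-s}.
\]
Indeed, after scaling to $\rho=1$, the boundaries of $\mathcal B$ and $\mathcal C_1$ near $x$ are graphs whose $C^2$-distance is $O(\eta)$, and we use \eqref{graph}. Elsewhere, the section of $\mathcal B\triangle\mathcal C_1$ at vertical distance $\zeta$ from $x$ has measure at most $C\eta(1+\zeta)^n$.

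Replacing $\mathcal C_\rho$ by $\mathcal C_a$ outside $J$ changes the curvature by at most $C\eta D^{-s}\le C\eta\rho^{-s}$. We now compare $E_{t_1}$ with $\mathcal B$ in $J$, and use \eqref{farfield} and \eqref{slack}. The normal velocity of the barrier is $(1+O(\eta^2))\pa_t\varrho$. So first contact forces
\beq\label{contact}
\pm\big(\pa_t\varrho+\omega\rho^{-s}-F_0-F_1\xi\big)\le C\eta\rho^{-s}+o(1)\Sigma,
\eeq
with the upper sign for $\mathcal O_t$ and the lower sign for $\mathcal I_t$.

\smallskip
\emph{Contact with $\mathcal O_t$.} Here $\rho=a(1+Y)$ and $\pa_t\varrho=a'(1-sY)+F_1\xi+a^{-s}\eps'M$. So \eqref{slack} and \eqref{contact} give
\[
(\omega-C\eta)(1+Y)^{-s}+ca^s\Sigma\le\omega(1-sY).
\]
If $(1+Y)^{-s}\ge4$, this is impossible because $1-sY<2$. Otherwise $\eta(1+Y)^{-s}=o(1)a^s\Sigma$, and we contradict $(1+Y)^{-s}\ge1-sY$.

\smallskip
\emph{Contact with $\mathcal I_t$ where $1+2Y\ge X_0$.} Here $\rho=a\sqrt{1+2Y}$ is comparable to $a$, and $|\rho-a|\le Ca|Y|$. The product $\rho\,\pa_t\varrho$ equals the right-hand side of \eqref{Phit}. Multiplying \eqref{contact} by $\rho$ and using \eqref{slack}, we get
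\[
\omega a^{1-s}\big(1+(1-s)Y\big)+ca\Sigma\le\omega a^{1-s}(1+2Y)^{\frac{1-s}2}.
\]
This contradicts the concavity of the function on the right.

\medskip
\textbf{Step 4:} (\emph{Conclusion.})
Thus (II) fails at $t_1$, that is, $Y^+(\xi_1,t_1)=-1$ for some $\xi_1\in[-C_2h,0)$. The open set $E_{t_1}$ then does not meet the hyperplane $\{\xi=\xi_1\}$.

The points $P=(0,h)$ and $P'=(0,-1/2)$ belong to $E_t$ for all $t\le t_1$, by \eqref{lowera} and \eqref{balls} respectively. For small $t$ the segment joining them lies in $E_t$. Since the sets move by an isotopy, $P$ and $P'$ lie in the same component of $E_{t_1}$. But the hyperplane separates them. This contradiction proves part (ii). \qed

\appendix
\section{}

\begin{proof}[\textbf{Proof of Theorem \ref{schauder}}]
We use a frequency localized maximum principle, in the spirit of \cite{WZ}. Let first $\gamma<1$, and assume as we may that $\eps<\min\{\gamma,1-s\}$. Let $v_j=\phi_j*v$, $j\ge1$, be the Littlewood--Paley pieces, with frequencies in $\{2^{j-1}\le|\xi|\le2^{j+1}\}$. Then
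\[
\pa_tv_j(x)-\mathcal Mv_j(x)=\phi_j*f(x)+\iint\phi_j(x-y)\,\delta v(y,z)\,\frac{m(y,z,t)-m(x,z,t)}{|z|^{n+\sigma}}\,dz\,dy ,
\]
and the right-hand side is bounded by $C2^{-j\gamma}(\|f\|_\gamma+\|v\|_{\sigma+\eps})$.

Choose a Schwartz function $\omega\ge0$ with $\int\omega=1$ and frequencies in $B'_{1/4}$, and let $\omega_j=2^{jn}\omega(2^j\cdot)$. Then $\int v_j(x+z)\omega_j(z)\,dz=0$ and $\omega_j(z)\le C2^{-j\sigma}|z|^{-n-\sigma}$. At a point where $v_j=\|v_j\|_\infty$ we have $\nabla v_j=0$, and therefore
\[
\|v_j\|_\infty=\int\big(v_j(x)-v_j(x+z)\big)\omega_j(z)\,dz\le-C2^{-j\sigma}\mathcal Mv_j(x).
\]
The same holds for $-v_j$. Since $v_j$ decays at infinity and vanishes at $t=0$, the maximum principle gives
\[
2^{j(\sigma+\gamma)}\|v_j\|_\infty\le C\sup_t(\|f\|_\gamma+\|v\|_{\sigma+\eps}).
\]
Hence $\sup_t\|v\|_{\sigma+\gamma}$ is finite, and interpolation yields the estimate.

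For $\gamma>1$ we use induction on the integer part of $\gamma$. A difference quotient $D_hv$ solves the same equation with right-hand side
\[
D_hf+\int\delta v(x+h,z)\,D_hm(x,z,t)\,|z|^{-n-\sigma}dz .
\]
For small $\eps'>0$ we have $\|\delta v(\cdot,z)\|_{\gamma-1}\le C\min\{|z|^{\sigma+\eps'},|z|\}\|v\|_{\sigma+\gamma-1+\eps'}$. The last norm is bounded by the induction hypothesis. So the right-hand side is bounded in $\|\cdot\|_{\gamma-1}$ uniformly in $h$, and the induction hypothesis applied to $D_hv$ completes the proof.
\end{proof}

\end{document}
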